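\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbf{A}_{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\newcommand{\Nglob}{N_{\mathrm{glob}}}
\newcommand{\NBr}{N_{\mathrm{Br}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

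\title[Oscillating density of Brauer--Manin obstructions]
{Oscillating density of threefolds\\ with a Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a family of varieties over projective space, the proportion of members that are everywhere locally soluble always has a limit. We show that the proportion with a Brauer--Manin obstruction to the Hasse principle need not have one. For explicit pencils of threefolds over $\QQ$ we find its asymptotic behaviour, and show that it can oscillate between values arbitrarily close to $0$ and $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A smooth projective variety $V$ over $\QQ$ fails the Hasse principle if it has an adelic point but no rational point. The standard way of detecting such a failure is due to Manin. The rational points lie in the set $V(\Ad)^{\Br}$ of adelic points orthogonal to $\Br(V)$, and one says that there is a Brauer--Manin obstruction when this set is empty although $V(\Ad)$ is not. This paper is concerned with how often the obstruction occurs as $V$ moves in a family.

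By a family we mean a dominant morphism $X\to\PP^n$ over $\QQ$, with $X$ smooth and projective, whose generic fibre is geometrically integral. Let $N(B)$ be the number of $t\in\PP^n(\QQ)$ of height $H(t)\leq B$ for which the fibre $X_t$ is smooth. Among these $t$, let
\begin{itemize}
\item[---] $\Nloc(B)$ count those for which $X_t(\Ad)\neq\emptyset$,
\item[---] $\Nglob(B)$ count those for which $X_t(\QQ)\neq\emptyset$,
\item[---] $\NBr(B)$ count those for which $X_t$ has a Brauer--Manin obstruction.
\end{itemize}

Poonen and Voloch \cite{PV} showed that $\Nloc(B)/N(B)$ converges for the family of hypersurfaces of given degree and dimension. By work of Bright, Browning and Loughran \cite{BBL} and of Loughran and Smeets \cite{LS}, it converges for every family.

Less is known about $\NBr(B)$. For a four-parameter collection of Ch\^atelet surfaces, de la Bret\`eche and Browning \cite{dlBB} proved that the proportion with an obstruction decays like $(\log B)^{-1/4}$, while Rome \cite{Rome} found a subcollection in which it tends to a positive constant. Bright \cite{Bright} has given general conditions under which it tends to $0$. For Fano hypersurfaces even the proportion failing the Hasse principle tends to $0$, by work of Browning, Le Boudec and Sawin \cite{BLS} and of Browning and Zanoli \cite{BZ}. In each of these cases the limit exists. As far as we are aware, it has been an open question whether $\NBr(B)/N(B)$ converges in general. We show that it does not.

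\begin{theorem}\label{t:main}
Let $\ve>0$. There is a family of threefolds $X\to\PP^1$ over $\QQ$ such that
$$
\liminf_{B\to\infty}\frac{\NBr(B)}{N(B)}<\ve,
\qquad
\limsup_{B\to\infty}\frac{\NBr(B)}{N(B)}>1-\ve.
$$
The same inequalities hold for the proportion of fibres with a rational point, and for the proportion that fail the Hasse principle.
\end{theorem}

The assertion about rational points should be compared with the recent theorem that $\ZZ$ is Diophantine in $\QQ$, for which we refer to Bhargava and Burungale \cite{BhBu} (see also \cite{KPV}). That theorem makes every recursively enumerable subset of $\QQ$ the set of soluble members of a pencil of affine varieties. It therefore yields pencils of large dimension in which the proportion of soluble members oscillates. It gives no control over Brauer--Manin sets, however, and the known constructions do not reach dimension three. Our argument is independent of it.

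The families are explicit. Fix an integer $r\geq1$ and a prime $\ell\equiv1\pmod 4$, with $\ell\neq17$. Let $\psi\in\ZZ[x]$ be the $\ell$th division polynomial of the elliptic curve
$$
E:\quad y^2=x^3+8x.
$$
Fix an integer $m$ such that $2^m>\prod_{j=1}^r17(2j+1)^2$, and put
\begin{equation}\label{eq:st}
g_j=\frac{t^2+17(2j+1)^2}{t^2+1},\qquad
\sigma=g_1\cdots g_r,\qquad \tau=3\cdot2^mg_0.
\end{equation}
In terms of the functions
\begin{equation}\label{eq:wh}
w=\frac{\sigma}{\psi^2+\sigma^2},\qquad h=\frac{1}{\psi^2+1}
\end{equation}
on $E$, define the quadratic polynomials
$$
F_1=T^2+1-\tau w,\qquad F_2=(T-1)^2+h^2+\tau F_1.
$$
We take $X\to\PP^1$ to be a family whose generic fibre is birational to the threefold
\begin{equation}\label{eq:X}
y^2=x^3+8x,\qquad Y^2+Z^2=-\tau F_1F_2
\end{equation}
over $\QQ(t)$. Thus $X_t$ is fibred over $E$ into Ch\^atelet surfaces. The next result, proved in \S\ref{s:global}, shows that the three counting functions are determined by $\NBr(B)$.

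\begin{theorem}\label{t:only}
For all but finitely many $t\in\PP^1(\QQ)$ the threefold $X_t$ is everywhere locally soluble, and it has a rational point if and only if $X_t(\Ad)^{\Br}\neq\emptyset$.
\end{theorem}

In \S\ref{s:NBr} we shall deduce Theorem \ref{t:main} from the following asymptotic formula.

\begin{theorem}\label{t:asymp}
As $B\to\infty$, we have
$$
\frac{\NBr(B)}{N(B)}=\Psi\left(\frac{\log\log B}{2(\ell^2-1)}\right)+o(1),
$$
where
\begin{equation}\label{eq:Psi}
\Psi(u)=\sum_{k\in\ZZ}\left(\exp\big(-(r+1)\ell^ku\big)-\exp\big(-(r+\ell)\ell^ku\big)\right).
\end{equation}
The function $\Psi$ is continuous and non-constant on $\RR_{>0}$, and $\Psi(\ell u)=\Psi(u)$.
\end{theorem}

The main term is therefore periodic in $\log\log\log B$. When $(\ell,r)=(5,1)$ it moves between roughly $67.7\%$ and $68.8\%$. The oscillation is so slow that there is no logarithmic density either (see Remark \ref{r:log}). We do not know whether one can have lower and upper limits exactly $0$ and $1$ for $\NBr(B)/N(B)$, or whether this ratio converges for all families of curves and surfaces.

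Let us describe the mechanism. A quaternion algebra cannot obstruct the Hasse principle if its invariant takes both values at a single place. This observation underlies the count in \cite{dlBB}, and Poonen \cite{P09} used Ch\^atelet surfaces in a similar way to give Diophantine definitions. The threefold \eqref{eq:X} is arranged so that the algebra $(-1,F_1)$ obstructs the fibre above $Q\in E(\QQ)$ unless $Q$ has order $\ell$ modulo \emph{some} prime $p\equiv3\pmod4$ dividing $\sigma$. Local solubility of the same fibre essentially requires $Q$ to vanish modulo \emph{every} prime $q\equiv3\pmod4$ dividing $\tau$. Let $P$ generate $E(\QQ)$ modulo torsion, and call the $\ell$-adic valuation of the order of $P$ modulo $p$ the level of $p$. The two requirements are compatible when the highest level of a prime dividing $\sigma$ exceeds that of a prime dividing $\tau$. Both maxima are integers lying typically within $O(1)$ of $\log\log\log B/\log\ell$, so the outcome depends on the fractional part of this number.

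Ch\^atelet surface bundles over curves were introduced by Poonen \cite{P10} to show that the \'etale Brauer--Manin obstruction is insufficient, and conic bundles over elliptic curves of positive rank have been studied by Berg and Nakahara \cite{BN}. The periodic behaviour of maxima of geometrically distributed variables is classical in probability. It was found in an arithmetic setting by Li, in his work on primitive roots to composite moduli (see the survey \cite{LP}).

\section{Preliminaries}\label{s:prelim}

The letters $p$ and $q$ denote primes. Implied constants may depend on $\ell$, $r$ and $m$. We recall that an element of $\QQ_v^*$ is a sum of two squares precisely when it is positive, if $v=\infty$; when it lies in $2^{\ZZ}(1+4\ZZ_2)$, if $v=2$; and when it has even valuation, if $v\equiv3\pmod4$. There is no condition if $v\equiv1\pmod4$.

Let $t=a/b\in\QQ$ with $\gcd(a,b)=1$. We have $1<g_j\leq17(2j+1)^2$ in \eqref{eq:st}. Moreover $g_j\in1+4\ZZ_2$, since $17(2j+1)^2\equiv1\pmod8$ and $v_2(t^2+1)\leq1$. Hence
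\begin{equation}\label{eq:props}
0<\sigma<\tau,\qquad \sigma\in\ZZ_2^*,\qquad -\tau\in2^m(1+4\ZZ_2),
\end{equation}
where $m\geq8$. We introduce the binary forms
$$
G_j=a^2+17(2j+1)^2b^2\quad(0\leq j\leq r),\qquad G_*=a^2+b^2+3\cdot2^mG_0.
$$
These are definite and no two are proportional, so their product is separable. Let $S$ be the finite set of primes dividing $6\ell$ or the discriminant of this product. It does not depend on $t$.

If $p\equiv3\pmod4$ then $p\nmid a^2+b^2$, whence
\begin{equation}\label{eq:vals}
v_p(\sigma)=v_p(G_1\cdots G_r),\qquad v_p(\tau)=v_p(3G_0),\qquad v_p(1+\tau)=v_p(G_*).
\end{equation}
These three valuations are non-negative, and at most one of them is positive when $p\notin S$.

We now fix a model. Let $E_t^\circ$ be the open subset of $E\setminus\{O\}$ on which $w$ and $h$ are regular and the quartic $F_1F_2$ is separable. It is non-empty, because $w$ and $h$ vanish at $O$ and
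$$
(T^2+1)\big((T-1)^2+\tau(T^2+1)\big)
$$
is separable for $\tau>0$. Let $U_t\subset E_t^\circ\times\mathbb{A}^3$ be given by
\begin{equation}\label{eq:U}
0\neq Y^2+Z^2=-\tau F_1F_2,
\end{equation}
and write $U_{t,Q}$ for its fibre above $Q$. The variety $U_t$ is geometrically integral, and the morphism $U_t\to E$ is smooth. In particular this morphism is open on $\QQ_v$-points.

The same construction makes sense over $\QQ(t)$, and resolution of singularities gives a family $X\to\PP^1$ whose generic fibre compactifies the resulting threefold. After discarding finitely many $t$, as we do from now on, $X_t$ is a smooth projective geometrically integral threefold containing $U_t$ as a dense open subset. The projection to $E$ extends to a morphism $X_t\to E$, because $E$ is an abelian variety. The choice of model changes the counting functions by $O(1)$ only. Indeed, the existence of rational, local or Brauer-orthogonal adelic points can be tested on any smooth projective model; for the last of these, this follows here from Lemma \ref{l:equiv}, whose proof allows $U_t$ to be shrunk.

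The curve $E$ has conductor $256$, and $E(\RR)$ is connected. By \cite{Cremona} we have $E(\QQ)\cong\ZZ\times\ZZ/2\ZZ$, and the analytic rank is $1$. The Tate--Shafarevich group of $E$ is therefore finite, by the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}. Fix a generator $P$ of $E(\QQ)$ modulo torsion, and for odd $p$ put
$$
e(p)=v_\ell\big(\text{the order of $P$ in $E(\FF_p)$}\big).
$$
The polynomial $\psi$ has leading coefficient $\ell$. Thus for $p\equiv3\pmod4$ and $O\neq Q\in E(\QQ_p)$, with reduction $\bar Q\in E(\FF_p)$, we have
\begin{equation}\label{eq:psi}
v_p(\psi(Q))<0\iff\bar Q=O,\qquad
v_p(\psi(Q))>0\iff\bar Q\text{ has order }\ell.
\end{equation}

\begin{lemma}\label{l:closure}
Let $\Sigma$ be a finite set of primes, and let $\Gamma$ be the closure of $E(\QQ)$ in $\prod_{p\in\Sigma}E(\QQ_p)$. Then $\Gamma$ is open, and $E(\QQ)$ is dense in $E(\RR)\times\Gamma$. If $(Q_v)\in E(\Ad)^{\Br}$, then $(Q_p)_{p\in\Sigma}\in\Gamma$.
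\end{lemma}

\begin{proof}
The product has an open subgroup of finite index isomorphic to $\prod_{p\in\Sigma}\ZZ_p$. A non-zero multiple of $P$ lies in it and has no zero coordinate. By the Chinese remainder theorem, the closed subgroup that it generates is open.

Every open subgroup of $\Gamma$ contains a non-zero multiple of $P$, whose multiples are dense in the circle $E(\RR)$. This gives the second assertion. The third is the Cassels--Tate dual exact sequence \cite[Prop.~6.2.4]{Sko}, which applies because the Tate--Shafarevich group is finite.
\end{proof}

We end this section with the theorem of Colliot-Th\'el\`ene, Coray and Sansuc on Ch\^atelet surfaces, in the form that we need.

\begin{lemma}\label{l:chatelet}
Let $f_1,f_2\in\QQ[T]$ be quadratic, with $f_1f_2$ separable. Suppose that the surface $0\neq Y^2+Z^2=f_1f_2$ has a point $M_v$ over every $\QQ_v$, and that
$$
\sum_v\inv_v\big(-1,f_1(M_v)\big)=0.
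$$
Then its smooth projective models have a rational point.
\end{lemma}

\begin{proof}
A rational root of $f_1f_2$ gives a smooth rational point with $Y=Z=0$. If there is no such root, then $(-1,f_1)$ generates the Brauer group of a smooth projective model modulo constants \cite[\S7.1]{Sko}. The Brauer--Manin obstruction is the only obstruction to the Hasse principle for this model \cite{CCS,CSS}.
\end{proof}

\section{Local constraints}\label{s:local}

Call a discrete valuation $v$ on a field \emph{inert} if $-1$ is not a square in its residue field. Such a valuation satisfies
\begin{equation}\label{eq:inert}
v(\alpha^2+\beta^2)=2\min\{v(\alpha),v(\beta)\}.
\end{equation}
The following result will be applied both to primes $p\equiv3\pmod4$ and to divisors on $X_t$.

\begin{lemma}\label{l:val}
Let $v$ be an inert valuation on a field $K\supset\QQ$, with $v(\sigma)\geq0$ and $v(\tau)\geq0$. At any point of $U_t(K)$ the following hold:
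\begin{itemize}
\item[(i)] if $v(w)<0$, then $v(\sigma)>0$ and $v(\psi)>0$;
\item[(ii)] if $v(w)\geq0$, then $v(F_1)$ is even;
\item[(iii)] if $v(w)\geq0$ and $v(\tau)$ is odd, then $v(\psi)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:wh} and \eqref{eq:inert} we have
$$
v(w)=v(\sigma)-2\min\{v(\psi),v(\sigma)\},\qquad v(h)=-2\min\{v(\psi),0\}\geq0.
$$
This gives (i). Now assume that $v(w)\geq0$, and put $D=(T-1)^2+h^2$, so that $F_2=D+\tau F_1$. By \eqref{eq:U} and \eqref{eq:inert}, the integer $v(\tau F_1F_2)$ is even. There are three cases.

Suppose first that $v(T)<0$. Then $v(F_1)=v(D)=2v(T)$ is even. If $v(\tau)>0$ then also $v(F_2)=2v(T)$, and so $v(\tau)$ is even.

Suppose next that $v(T)\geq0$ and $v(D)=0$. Then $v(F_1)\geq0$. Either $v(\tau F_1)=0$ or $v(F_2)=0$, and in both cases $v(\tau F_1)$ is even. If $v(\tau)>0$ then $v(F_1)=v(T^2+1)=0$. Hence one of $v(\tau)$ and $v(F_1)$ vanishes, and both are even.

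Suppose finally that $v(T)\geq0$ and $v(D)>0$. Then $v(h)>0$ by \eqref{eq:inert}, so that $v(\psi)<0$ and $v(w)>0$. It follows that $v(F_1)=v(T^2+1)=0$.

Thus $v(F_1)$ is always even, and $v(\tau)$ can be odd only in the last case.
\end{proof}

Let $\cA$ be the quaternion algebra $(-1,F_1)$ over the function field of $X_t$. For $p\equiv3\pmod4$ and $M\in U_t(\QQ_p)$ we have
$$
\inv_p\cA(M)=\tfrac12v_p(F_1(M))\in\QQ/\ZZ.
$$
Put
$$
\Sigma_t=\{p\equiv3\ (\mathrm{mod}\ 4): v_p(\sigma\tau)>0\}.
$$

\begin{lemma}\label{l:inv}
We have $\cA\in\Br(X_t)$. The invariant of $\cA$ is identically $1/2$ on $X_t(\RR)$, and identically $0$ on $X_t(\QQ_p)$ for every prime $p\notin\Sigma_t$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation attached to a prime divisor on $X_t$. The residue of $\cA$ there is the class of $(-1)^{v(F_1)}$ modulo squares. This is trivial if $v$ is not inert. If $v$ is inert then it is trivial by parts (i) and (ii) of Lemma \ref{l:val}, since $v(\sigma)=v(\tau)=0$. By purity, $\cA\in\Br(X_t)$.

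The invariant is locally constant and $U_t(\QQ_v)$ is dense in $X_t(\QQ_v)$, so it is enough to consider points of $U_t$. At a real point, $F_1>0$ would imply $F_2>0$, contradicting \eqref{eq:U}. Thus $F_1<0$.

At a $2$-adic point, \eqref{eq:props} gives $v_2(\psi^2+\sigma^2)\leq1$ and so $v_2(\tau w)\geq m-1$. Since $v_2(T^2+1)\leq1$, it follows that $F_1\in(T^2+1)(1+4\ZZ_2)$. Hence $F_1$ is a sum of two squares.

There is nothing to prove for $p\equiv1\pmod4$. The remaining primes outside $\Sigma_t$ are covered by parts (i) and (ii) of Lemma \ref{l:val}.
\end{proof}

In the other direction, we need local points on prescribed fibres.

\begin{lemma}\label{l:exist}
Let $v$ be a place of $\QQ$ and let $Q\in E_t^\circ(\QQ_v)$. Then $U_{t,Q}(\QQ_v)\neq\emptyset$ if $v=2$, if $v\equiv1\pmod4$, or if $v=\infty$ and $Q$ is sufficiently close to a point of order $\ell$. If $v=p\equiv3\pmod4$, then $U_{t,Q}(\QQ_p)$ contains a point
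\begin{itemize}
\item[(i)] with $v_p(F_1)$ even, if $v_p(\tau)=0$ and one of $v_p(1+\tau)$, $v_p(\sigma)$ vanishes;
\item[(ii)] with $v_p(F_1)$ even, if $Q$ is sufficiently close to $O$;
\item[(iii)] with $v_p(F_1)$ odd, if $v_p(\tau)=0$, $v_p(\sigma)=1$ and $\bar Q$ has order $\ell$.
\end{itemize}
In particular $X_t(\Ad)\neq\emptyset$.
\end{lemma}

\begin{proof}
The case $v\equiv1\pmod4$ is clear. As $|T|_v\to\infty$ we have
\begin{equation}\label{eq:infty}
F_1/T^2\to1,\qquad-\tau F_1F_2/T^4\to-\tau(1+\tau).
\end{equation}
In view of \eqref{eq:props}, this deals with $v=2$. At a real point of order $\ell$ we have $\tau w=\tau/\sigma>1$. For nearby $Q$, therefore, $F_1$ has a simple real root, and $F_2>0$ at this root. Moving $T$ slightly makes $-\tau F_1F_2$ positive.

Now let $p\equiv3\pmod4$. If $v_p(\tau)=v_p(1+\tau)=0$, then (i) follows from \eqref{eq:infty}. In the remaining case of (i) we have $v_p(\tau)=v_p(\sigma)=0$ and $v_p(1+\tau)>0$. Then $w,h\in\ZZ_p$. Put $T=1/u$ with $0\neq u\in p\ZZ_p$. We find that $v_p(F_1)=-2v_p(u)$ and
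$$
u^2F_2=(1+\tau)-2u+(1+h^2+\tau-\tau^2w)u^2.
$$
By Hensel's lemma the right hand side maps $p\ZZ_p$ onto itself. It suffices to choose $u$ so that its value is a power of $p^2$ different from $1+\tau$.

For (ii) take $T=1$. As $Q\to O$ we have $F_1\to2$ and $-\tau F_1F_2\to-4\tau^2$, and both limits have even valuation.

For (iii), note that $v_p(\psi)\geq1$ by \eqref{eq:psi}, so that $v_p(w)=-1$. Taking $T=0$ gives $v_p(F_1)=v_p(F_2)=-1$, and hence $v_p(\tau F_1F_2)$ is even.

The final assertion follows on using (ii) at each prime $p\equiv3\pmod4$.
\end{proof}

\section{Global constraints}\label{s:global}

Together with Lemma \ref{l:exist}, the following result proves Theorem \ref{t:only}.

\begin{lemma}\label{l:equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] $X_t(\QQ)\neq\emptyset$;
\item[(ii)] $X_t(\Ad)^{\Br}\neq\emptyset$;
\item[(iii)] there exist $Q\in E_t^\circ(\QQ)$ and points $M_p\in U_{t,Q}(\QQ_p)$, for $p\in\Sigma_t$, such that
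$$
\sum_{p\in\Sigma_t}v_p(F_1(M_p))\equiv1\pmod2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
It is clear that (i) implies (ii).

Let $(M_v)\in X_t(\Ad)^{\Br}$. By Lemma \ref{l:inv} we have
$$
\sum_{p\in\Sigma_t}\inv_p\cA(M_p)=1/2.
$$
The image of $(M_v)$ in $E(\Ad)$ is orthogonal to $\Br(E)$. Its components at $\Sigma_t$ therefore give a point of the group $\Gamma$ of Lemma \ref{l:closure}. Since $\Gamma$ is open, both properties persist when the $M_p$ are moved slightly. We may thus assume that $M_p\in U_t(\QQ_p)$ for $p\in\Sigma_t$. Choose $Q\in E(\QQ)$ very close to the images of these points. As $U_t\to E$ is smooth, a further small displacement puts each $M_p$ above $Q$. Hence (ii) implies (iii).

Assume (iii). By smoothness, the condition continues to hold for any rational point sufficiently close to $Q$ at the primes of $\Sigma_t$. Lemma \ref{l:closure} therefore allows us to suppose that $Q$ is as close as we wish to a real point of order $\ell$. Lemma \ref{l:exist} now supplies points $M_v\in U_{t,Q}(\QQ_v)$ at all places $v\notin\Sigma_t$. By Lemma \ref{l:inv},
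$$
\sum_v\inv_v\cA(M_v)=\tfrac12+\tfrac12=0.
$$
Applying Lemma \ref{l:chatelet} with $(f_1,f_2)=(F_1,-\tau F_2)$, we obtain a rational point on a smooth projective model of $U_{t,Q}$. This model maps rationally to $X_t$, so the Lang--Nishimura lemma gives (i).
\end{proof}

We now translate condition (iii) into a comparison of the levels $e(p)$. In the next statement $p$ and $q$ run over primes congruent to $3$ modulo $4$.

\begin{lemma}\label{l:crit}
The following hold.
\begin{itemize}
\item[(i)] If $X_t(\QQ)\neq\emptyset$, then there exists $p$ with $v_p(\sigma)>0$ such that $e(p)>e(q)$ for every $q\notin S$ with $v_q(\tau)$ odd.
\item[(ii)] Suppose that there exists $p$ with $v_p(\sigma)=1$ such that $e(p)>e(q)$ whenever $q\in S$ or $v_q(\tau)>0$. Then $X_t(\QQ)\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $Q$ and $M_p$ as in Lemma \ref{l:equiv}(iii). There is a prime $p\in\Sigma_t$ at which $v_p(F_1(M_p))$ is odd. By Lemma \ref{l:val} and \eqref{eq:psi}, we have $v_p(\sigma)>0$ and $Q$ has order $\ell$ modulo $p$. Write $2Q=nP$. Then $nP$ also has order $\ell$ modulo $p$, so that $n\neq0$ and
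$$
e(p)=v_\ell(n)+1.
$$
Let $q\notin S$ have $v_q(\tau)$ odd. Then $q\in\Sigma_t$ and $v_q(\sigma)=0$. Parts (i) and (iii) of Lemma \ref{l:val}, applied to $M_q$, show that $Q$ vanishes modulo $q$. Hence $e(q)\leq v_\ell(n)$, as required.

For (ii), let $S_t$ be the finite set of $q\equiv3\pmod4$ such that $q\in S$ or $v_q(\tau)>0$. The hypothesis implies that $p\notin S_t$. It also implies that $e(p)\geq1$, since $3\in S_t$. Take
$$
Q=\ell^{e(p)-1}nP,
$$
where $n$ is a sufficiently divisible positive integer coprime to $\ell$. Then $Q\in E_t^\circ(\QQ)$, and $Q$ has order $\ell$ modulo $p$. For $q\in S_t$ we have $e(q)\leq e(p)-1$, and the kernel of reduction in $E(\QQ_q)$ is a pro-$q$ group with $q\neq\ell$. Thus $Q$ can be made as close to $O$ as we wish at all $q\in S_t$.

We use Lemma \ref{l:exist}(iii) at $p$ and Lemma \ref{l:exist}(ii) at the primes of $\Sigma_t\cap S_t$. Any other $q\in\Sigma_t$ has $v_q(\sigma)>0$ and $q\notin S$. Hence $v_q(\tau)=v_q(1+\tau)=0$, and Lemma \ref{l:exist}(i) applies. The valuation of $F_1$ at the resulting points is odd at $p$ and nowhere else, so condition (iii) of Lemma \ref{l:equiv} holds.
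\end{proof}

\section{Asymptotics: primes of high level}\label{s:primes}

Let
$$
\cP=\left\{p\notin S:\ p\equiv3\ (\mathrm{mod}\ 4),\ \Big(\frac{-17}{p}\Big)=1\right\},
\qquad \cP_k=\{p\in\cP: e(p)\geq k\}.
$$
A prime $p\equiv3\pmod4$ outside $S$ can divide $G_j(a,b)$ only if $p\in\cP$. For $p\in\cP$ each $G_j$ has exactly two zeros in $\PP^1(\FF_p)$, and different forms have no common zero.

For $p\equiv3\pmod4$ the substitution $x\mapsto-x$ shows that $\#E(\FF_p)=p+1$. In particular, the primes in $\cP_k$ are congruent to $-1$ modulo $\ell^k$. Throughout the rest of the paper we put
$$
L=\log\log B,\qquad z=B^{1/L},\qquad \lambda_k=\frac{\ell^{2-k}L}{2(\ell^2-1)}.
$$
We fix $C\geq1$ and say that an integer $k$ is \emph{in range} if $L/C\leq\ell^k\leq CL$. Error terms $o(1)$ refer to $B\to\infty$ and are uniform for $k$ in range. In this section, and in Lemma \ref{l:poisson}, implied constants may depend on $C$.

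The goal of this section is the following estimate.

\begin{lemma}\label{l:mertens}
For $k$ in range we have
$$
\sum_{\substack{p\in\cP_k\\ p\leq z}}\frac{2}{p+1}=\lambda_k+o(1).
$$
\end{lemma}

We begin with the relevant Kummer theory, following the usual argument. For $j\geq1$ let $K_j=\QQ(\sqrt{-1},\sqrt{17},E[\ell^j])$. Choose $R\in E(\overline\QQ)$ with $\ell^jR=P$, and put $K_j'=K_j(R)$. This is a Galois extension of $\QQ$ of degree at most $4\ell^{6j}$, unramified at the primes not dividing $34\ell$. For $0\leq u\leq j$ let
$$
\cT(j,u)=\{p\in\cP:\ p\equiv-1\ (\mathrm{mod}\ \ell^j),\ \bar P\in\ell^uE(\FF_p)\}.
$$

\begin{lemma}\label{l:kummer}
For $p\notin S$, membership of $\cT(j,u)$ depends only on the Frobenius class of $p$ in $\Gal(K_j'/\QQ)$. The set $\cT(j,u)$ has density $1/(4\varphi(\ell^j)\ell^u)$.
\end{lemma}

\begin{proof}
A Frobenius element at $p\equiv3\pmod4$ acts on $E[\ell^j]$ with trace $0$ and determinant $p$. Choosing such a prime with $-p$ a non-residue modulo $\ell$, we see that $E[\ell]$ is an irreducible Galois module. Choosing one with $p\equiv1\pmod{\ell^j}$ and squaring its Frobenius, we obtain a central element of $\Gal(K_j/\QQ)$ that acts as $-1$ on $E[\ell^j]$. Hence $H^1(\Gal(K_j/\QQ),E[\ell])=0$, and so $E(\QQ)/\ell E(\QQ)$ injects into $E(K_j)/\ell E(K_j)$. Thus $P\notin\ell E(K_j)$.

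The image $I$ of the homomorphism
$$
\Gal(K_j'/K_j)\to E[\ell^j],\qquad\gamma\mapsto\gamma R-R,
$$
is a Galois submodule, and we have just shown that $\ell^{j-1}I\neq0$. Irreducibility gives $\ell^{j-1}I=E[\ell]$, whence $I=E[\ell^j]$.

The conditions $p\in\cP$ and $p\equiv-1\pmod{\ell^j}$ are conditions on the Frobenius in $K_j$, and together they have density $1/(4\varphi(\ell^j))$. Let $\gamma\in\Gal(K_j'/\QQ)$ be a Frobenius element at such a prime, and put $R_u=\ell^{j-u}R$. Then $\bar P\in\ell^uE(\FF_p)$ if and only if
$$
\gamma R_u-R_u\in(\gamma-1)E[\ell^u].
$$
The subgroup on the right has index $\ell^u$, since $\gamma$ has eigenvalues $1$ and $-1$. As $\gamma$ runs over a coset of $\Gal(K_j'/K_j)$, this subgroup is unchanged, while the left hand side is equidistributed in $E[\ell^u]$. The lemma follows.
\end{proof}

Since $j$ will grow with $B$, we need the effective Chebotarev theorem of Lagarias and Odlyzko, together with Stark's bound for the exceptional zero \cite[Thms.~1.3 and 1.4]{LO}. Let $K/\QQ$ be Galois of degree $n>1$ and absolute discriminant $d$, and let $\mathcal{C}$ be a conjugacy class in $\Gal(K/\QQ)$. If $\log\xi\geq10n(\log d)^2$, then the number of unramified primes $p\leq\xi$ with Frobenius class $\mathcal{C}$ is
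\begin{equation}\label{eq:LO}
\frac{\#\mathcal{C}}{n}\Li(\xi)+O\left(\xi^{1-\eta}+\xi\exp\big(-c\sqrt{(\log\xi)/n}\big)\right),
\qquad \eta=c\min\{(\log d)^{-1},d^{-1/n}\},
\end{equation}
where $c>0$ and the implied constant are absolute.

We also record two consequences of the Brun--Titchmarsh inequality and partial summation. For $j\geq1$ we have
\begin{equation}\label{eq:BT}
\sum_{\substack{p\leq\xi\\ \ell^j\mid p+1}}\frac1p\ll\frac{\log\log\xi}{\ell^j},
\qquad
\sum_{\substack{\xi_0<p\leq\xi\\ \ell^j\mid p+1}}\frac1p\ll\frac{1}{\ell^j}\left(1+\log\frac{\log\xi}{\log\xi_0}\right),
\end{equation}
the first for $\xi\geq16$ and the second for $\ell^{2j}\leq\xi_0\leq\xi$.

\begin{proof}[Proof of Lemma \ref{l:mertens}]
Fix $J\geq1$ and let $k\leq j\leq k+J$. The field $K_j'$ has degree $n\ll_JL^6$, and $d^{1/n}\leq34\ell n$ by \cite[Prop.~6]{Serre}. For large $B$ it follows that $10n(\log d)^2\leq L^{19}$ and $\eta\geq L^{-7}$. Put $z_0=\exp(L^{30})$. For $\xi\geq z_0$ the error in \eqref{eq:LO}, summed over all conjugacy classes, is
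$$
O\big(\xi\exp(-(\log\xi)^{1/3})\big).
$$
We apply partial summation between $z_0$ and $z$, and use \eqref{eq:BT} below $z_0$. Since $\log\log z=L-\log L$ and $\log\log z_0=30\log L$, Lemma \ref{l:kummer} gives
\begin{equation}\label{eq:T}
\sum_{\substack{p\in\cT(j,u)\\ p\leq z}}\frac1p=\frac{L}{4\varphi(\ell^j)\ell^u}+o(1).
\end{equation}

Suppose that $p\in\cP$ has $v_\ell(p+1)=j=k+i$, with $0\leq i<J$. Since $p\not\equiv1\pmod\ell$, the Weil pairing shows that the $\ell$-primary part of $E(\FF_p)$ is cyclic, and its order is $\ell^j$. Hence $p\in\cP_k$ if and only if $\bar P\notin\ell^{i+1}E(\FF_p)$. The primes in $\cP_k$ with $v_\ell(p+1)=j$ therefore have indicator function
$$
\mathbf 1_{\cT(j,0)}-\mathbf 1_{\cT(j+1,0)}-\mathbf 1_{\cT(j,i+1)}+\mathbf 1_{\cT(j+1,i+1)}.
$$
Now $1/\varphi(\ell^j)-1/\varphi(\ell^{j+1})=\ell^{-j}$. We use \eqref{eq:T} for $i<J$, and \eqref{eq:BT} for the primes with $\ell^{k+J}\mid p+1$, to obtain
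$$
\sum_{\substack{p\in\cP_k\\ p\leq z}}\frac1p
=\frac{L}{4\ell^k}\sum_{0\leq i<J}\ell^{-i}\big(1-\ell^{-i-1}\big)+O(\ell^{-J})+o(1).
$$
The complete series has sum $\ell^2/(\ell^2-1)$. Letting $B\to\infty$ and then $J\to\infty$, we see that the left hand side is $\lambda_k/2+o(1)$. Finally, every $p\in\cP_k$ is at least $\ell^k-1$, so replacing $1/p$ by $1/(p+1)$ introduces an error $o(1)$.
\end{proof}

\section{Asymptotics: $\NBr(B)$}\label{s:NBr}

Write $\Prob$ for the uniform probability measure on the points $t=a/b$ of height at most $B$. Define
\begin{align*}
\kappa(t)&=\max\{e(p): p\in\cP,\ p\mid G_0(a,b)\},\\
\kappa'(t)&=\max\{e(p): p\in\cP,\ p\mid G_1(a,b)\cdots G_r(a,b)\},
\end{align*}
where the maximum of the empty set is $0$.

\subsection{Distribution of the highest levels}

We require two facts about lattice points. First, let $d$ be square-free and fix a point of $\prod_{p\mid d}\PP^1(\FF_p)$. The vectors $(a,b)$ reducing to it are the primitive vectors in a lattice of index $d$. M\"obius inversion shows that they have probability
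\begin{equation}\label{eq:equi}
\prod_{p\mid d}\frac{1}{p+1}+O\left(\frac{\log B}{B}\right),
\end{equation}
uniformly in $d$. Secondly, a sublattice of $\ZZ^2$ of index $d$ contains $O(B^2/d+1)$ primitive vectors in $[-B,B]^2$ (see \cite[Lemma~2]{HB}). Since $0<G_j(a,b)\ll B^2$, it follows that
\begin{equation}\label{eq:upper}
\Prob\big(p^\nu\mid G_j(a,b)\big)\ll p^{-\nu}\qquad(p\in\cP,\ \nu\in\{1,2\}).
\end{equation}

\begin{lemma}\label{l:poisson}
Let each of $k,k'$ be either in range or equal to $\infty$, and put $\lambda_\infty=0$. Then
$$
\Prob(\kappa<k,\ \kappa'<k')=\exp(-\lambda_k-r\lambda_{k'})+o(1).
$$
Moreover, if $k$ is in range, the probability that $p^2\mid G_0\cdots G_r$ for some $p\in\cP_k$ is $o(1)$.
\end{lemma}

\begin{proof}
A prime in $\cP$ divides at most one of the values $G_j(a,b)$. The last assertion thus follows from \eqref{eq:upper}, since $\sum_{p\geq\ell^k-1}p^{-2}=o(1)$.

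For the first assertion, put $\cP_\infty=\emptyset$. Let $\mathcal{E}_p$ be the event that either $p\in\cP_k$ and $p\mid G_0$, or $p\in\cP_{k'}$ and $p\mid G_1\cdots G_r$. We want the probability that no $\mathcal{E}_p$ occurs. Only primes $p\ll B^2$ are relevant, so \eqref{eq:upper} and the second bound in \eqref{eq:BT} give
$$
\sum_{p>z}\Prob(\mathcal{E}_p)\ll\frac{\log L}{L}=o(1).
$$
For $p\leq z$ put
$$
\varpi_p=\frac{2\cdot\mathbf 1_{\cP_k}(p)+2r\cdot\mathbf 1_{\cP_{k'}}(p)}{p+1},
\qquad\mu=\sum_{p\leq z}\varpi_p.
$$
Then $\max_p\varpi_p\ll1/L$, and $\mu=\lambda_k+r\lambda_{k'}+o(1)\ll1$ by Lemma \ref{l:mertens}. For each fixed $\nu\geq1$, we deduce from \eqref{eq:equi} that
\begin{align*}
\sum_{p_1<\dots<p_\nu\leq z}\Prob(\mathcal{E}_{p_1}\cap\dots\cap\mathcal{E}_{p_\nu})
&=\sum_{p_1<\dots<p_\nu\leq z}\varpi_{p_1}\cdots\varpi_{p_\nu}+O_\nu\left(\frac{z^\nu\log B}{B}\right)\\
&=\frac{\mu^\nu}{\nu!}+o(1).
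\end{align*}
The Bonferroni inequalities now show that the required probability is $\exp(-\mu)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:asymp}}

Fix a large integer $J$, and put
$$
k_\pm=\lfloor\log L/\log\ell\rfloor\pm J.
$$
We take $C=\ell^{J+1}$, so that the integers in $[k_-,k_++1]$ are in range. Call $t$ \emph{typical} if $k_-\leq\kappa(t)\leq k_+$, and there is no $p\in\cP_{k_-}$ with $p^2\mid G_0\cdots G_r$. By Lemma \ref{l:poisson}, the remaining $t$ have probability at most
$$
\exp(-\lambda_{k_-})+1-\exp(-\lambda_{k_++1})+o(1)=O(\ell^{-J})+o(1),
$$
where the implied constant is independent of $J$.

Let $B$ be so large that $k_->e(q)$ for every odd $q\in S$. We claim that for typical $t$ we have
\begin{equation}\label{eq:claim}
X_t(\QQ)\neq\emptyset\iff\kappa'(t)>\kappa(t).
\end{equation}
If $\kappa'>\kappa$, then a prime $p$ attaining the maximum $\kappa'$ lies in $\cP_{k_-}$, and so $v_p(\sigma)=1$ by \eqref{eq:vals}. Any prime $q\equiv3\pmod4$ with $q\in S$ or $v_q(\tau)>0$ has $e(q)\leq\kappa$. Thus Lemma \ref{l:crit}(ii) provides a rational point.

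Conversely, suppose that $X_t(\QQ)\neq\emptyset$. A prime $q$ attaining the maximum $\kappa$ has $v_q(\tau)=1$. By Lemma \ref{l:crit}(i) there is a prime $p\equiv3\pmod4$ with $v_p(\sigma)>0$ and $e(p)>\kappa\geq k_-$. This prime is not in $S$, so it belongs to $\cP$ and divides $G_1\cdots G_r$. Hence $\kappa'>\kappa$, which proves \eqref{eq:claim}.

Combining \eqref{eq:claim} with Theorem \ref{t:only}, we obtain
$$
\frac{\NBr(B)}{N(B)}=\sum_{k=k_-}^{k_+}\Prob(\kappa=k,\ \kappa'<k+1)+O(\ell^{-J})+o(1).
$$
Since $\lambda_k=\ell\lambda_{k+1}$, Lemma \ref{l:poisson} shows that the summand is
$$
\exp\big(-(r+1)\lambda_{k+1}\big)-\exp\big(-(r+\ell)\lambda_{k+1}\big)+o(1).
$$
The main term here is $O(\min\{\lambda_{k+1},1/\lambda_{k+1}\})$. We may therefore extend its sum to all $k\in\ZZ$ with error $O(\ell^{-J})$. Letting $B\to\infty$ and then $J\to\infty$ gives the asymptotic formula.

The series \eqref{eq:Psi} converges locally uniformly, so $\Psi$ is continuous, and plainly $\Psi(\ell u)=\Psi(u)$. Take $s=2\pi\sqrt{-1}/\log\ell$. Unfolding the sum gives
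$$
\int_1^\ell\Psi(u)u^{s-1}\,du
=\int_0^\infty\big(e^{-(r+1)u}-e^{-(r+\ell)u}\big)u^{s-1}\,du
=\Gamma(s)\big((r+1)^{-s}-(r+\ell)^{-s}\big).
$$
This is non-zero, because $1<(r+\ell)/(r+1)<\ell$. The integral would vanish if $\Psi$ were constant, and so the proof of Theorem \ref{t:asymp} is complete.

\subsection{Proof of Theorem \ref{t:main}}

By Theorem \ref{t:asymp}, the lower and upper limits of $\NBr(B)/N(B)$ are the minimum and maximum of $\Psi$. Put
$$
\alpha=\frac{r+\ell}{r+1},\qquad\beta=\frac{\ell}{\alpha}.
$$
Every term of \eqref{eq:Psi} is positive. Keeping only $k=0$, and choosing $u$ with $(r+1)u=\alpha^{-1/2}$, we find that
$$
\max\Psi\geq\exp(-\alpha^{-1/2})-\exp(-\alpha^{1/2}).
$$
By telescoping we also have
$$
1-\Psi(u)=\sum_{k\in\ZZ}\left(\exp\big(-(r+\ell)\ell^ku\big)-\exp\big(-(r+1)\ell^{k+1}u\big)\right),
$$
and again every term is positive. Choosing $u$ with $(r+\ell)u=\beta^{-1/2}$ gives
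$$
1-\min\Psi\geq\exp(-\beta^{-1/2})-\exp(-\beta^{1/2}).
$$
Now take $r=\lfloor\sqrt\ell\rfloor$ and let $\ell\to\infty$ through primes congruent to $1$ modulo $4$. Then $\alpha$ and $\beta$ tend to infinity, so both lower bounds exceed $1-\ve$ once $\ell$ is large. This proves the inequalities for $\NBr(B)$.

By Theorem \ref{t:only}, the number of fibres failing the Hasse principle is $\NBr(B)+O(1)$, and $\Nglob(B)=N(B)-\NBr(B)+O(1)$. The remaining assertions of Theorem \ref{t:main} follow.

\begin{rem}\label{r:log}
The function $\Psi$ is uniformly continuous in $\log u$, and $\log\log B'\sim L$ uniformly for $B^{1/L}\leq B'\leq B$. By partial summation, Theorem \ref{t:asymp} therefore holds with the same main term when each $t$ is given weight $H(t)^{-2}$. Hence the set of fibres with a Brauer--Manin obstruction has no logarithmic density.
\end{rem}

\end{document}
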